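\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{setspace}
\usepackage{natbib}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\onehalfspacing

\title{Existence and Uniqueness of Equilibrium in the\\ Generalized First-Price Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Generalized First-Price Auction with stochastic quality scores has a pure-strategy equilibrium for any number of bidders and slots, any per-click values, and bidder-specific score distributions, and that it has no other kind of Nash equilibrium. We assume that slot visibilities are log-concave, that each score density $f$ is nonincreasing, and that $qf(q)$ is log-concave. None of these conditions can be dropped. The equilibrium is unique with two bidders, with identical bidders, and with arbitrary values when scores are uniform and visibilities are geometric. In general it need not be unique.
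\end{abstract}

\section{Introduction}

In the Generalized First-Price Auction (GFP), advertisers are assigned to ranked slots and pay their own bids for the clicks they receive. When the ranking is a deterministic function of the bids, each advertiser wants to sit just above the next one. Pure-strategy equilibria then typically fail to exist, and bids cycle \citep{EO}. \citet{OS}, henceforth OS, observed that platforms multiply bids by quality scores that vary from user to user, and that this randomness can stabilize the auction. Their main theorem gives a unique symmetric pure-strategy equilibrium for two identical bidders with uniformly distributed scores.

OS extend this result in two directions. With identical bidders, they obtain existence for two bidders and any nonincreasing density. For more than two identical bidders, they treat power and exponential distributions, with either two visible slots or geometrically declining visibilities. With commonly known but unequal values, they treat two bidders with uniform scores. This leaves open whether bids can settle down in the situation a platform usually faces, in which many advertisers differ both in their values and in the distributions of their scores.

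We show that they can. Under one shape condition on visibilities and two on the score distributions, a pure-strategy equilibrium exists for every number of bidders and every profile of values, and every Nash equilibrium is pure (Theorem~\ref{th:exist}). If any one of the three conditions is removed, there are auctions with no pure-strategy equilibrium, symmetric or not (Proposition~\ref{pr:sharp}).

Like OS, and like \citet{CN} in the context of price competition, we obtain well-behaved payoffs by showing that the reciprocal of demand (here, of expected clicks) is convex. OS verify this one family of distributions at a time. Our observation is that a bidder's expected number of clicks is the integral of a log-concave function along a ray in the plane, and that his bid is the slope of the ray. Convexity then follows from an inequality of \citet{Busemann} and \citet{Ball}, whatever the other bidders do.

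Uniqueness is harder, because bids are not strategic complements: as OS point out, a weak bidder may retreat when a strong one bids more. We prove that there is exactly one Nash equilibrium, among all symmetric and asymmetric, pure and mixed profiles, in three settings (Theorem~\ref{th:unique}). The first has two arbitrary bidders. The second has any number of identical bidders. The third has any number of bidders with arbitrary values, a common uniform or power distribution, and either of the two families of visibilities studied by OS. One might expect uniqueness to hold whenever Theorem~\ref{th:exist} applies. It does not, and we give a counterexample with five bidders (Theorem~\ref{th:multiple}).\footnote{Related results are known for other mechanisms. \citet{AN} give conditions for existence and uniqueness in the generalized \emph{second}-price auction with uncertain scores, and compute equilibria by a homotopy. \citet{GNR} prove existence and uniqueness of a pure equilibrium in a single-good pay-as-bid procurement auction with a proportional allocation rule.}

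Section~\ref{sec:model} describes the model. Section~\ref{sec:exist} treats existence, Section~\ref{sec:unique} treats uniqueness, and Section~\ref{sec:concl} concludes. The longer calculations are in the Appendix.

\section{Model}
\label{sec:model}

There are $n\ge2$ bidders and $n$ slots, with visibilities $1=\alpha_1\ge\dots\ge\alpha_n\ge0$ and $\alpha_n<1$. Zero visibilities represent pages with fewer slots than bidders. Bidder $i$ has a commonly known value $v_i>0$ per click. His quality score $q_i>0$ has distribution $F_i$, density $f_i$, and finite mean $\mu_i$. Scores are independent.

Bidders choose bids $b_i\ge0$ simultaneously, before the scores are drawn. They are ranked by $b_iq_i$, with ties broken uniformly at random. In slot $j$, bidder $i$ receives $\alpha_jq_i$ clicks and pays $b_i$ for each. His payoff is $(v_i-b_i)C_i$, where $C_i$ is his expected number of clicks. We use three assumptions.
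\begin{itemize}
\item[(A1)] Visibilities are log-concave: $\alpha_j^2\ge\alpha_{j-1}\alpha_{j+1}$ for $1<j<n$.
\item[(A2)] Each density $f_i$ is nonincreasing on $(0,\infty)$.
\item[(A3)] Each function $g_i(q):=qf_i(q)$ is log-concave.
\end{itemize}

Assumption (A1) says that the percentage drop from one slot to the next does not shrink as we go down the page. It holds when at most two slots are visible, and for geometric or linear visibilities cut off after any number of slots. Assumptions (A2) and (A3) hold for every nonincreasing log-concave density, such as the uniform on $[0,\bar q]$, the exponential, and the half-normal. They continue to hold if such a density is multiplied by $q^{\theta-1}$ with $0<\theta\le1$ and renormalized, which gives the power, Gamma, and Beta distributions with nonincreasing densities. Note that (A2) implies $g_i\le F_i$, so $g_i(0+)=0$.

\section{Existence of a Pure-Strategy Equilibrium}
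\label{sec:exist}

\begin{theorem}
\label{th:exist}
Under (A1)--(A3), for every $n$ and every profile of values, the GFP has a pure-strategy Nash equilibrium, and all of its Nash equilibria are pure. If $n=2$, assumption (A2) alone suffices.
\end{theorem}

The obstacle to existence is that a bidder may be torn between bidding very little for a low slot and bidding a lot for a high one. Assumptions (A1) and (A2) ensure that the percentage gain in visibility from a higher weighted bid $b_iq_i$ is diminishing. Assumption (A3) ensures that enough of this property survives averaging over the bidder's own score to leave his payoff with a single peak. The next two lemmas make these steps precise.

Fix a bidder and independent, possibly mixed, strategies of his rivals. Let $A(s)$ be his expected visibility when his weighted bid is $s>0$. Dropping his index, his expected number of clicks from a bid $b>0$ is
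\[
C(b)=\int_0^\infty g(q)A(bq)\,dq .
\]
Let $P(p)$ be the expected visibility of a bidder who outranks each rival $j$ independently with probability $p_j$. This polynomial is affine and nondecreasing in each $p_j$. We have $A(s)=P(G(s))$, where $G_j(s)=\E F_j(s/b_j)$, the expectation is over $j$'s bid, and $F_j(s/0):=1$. By (A2), each $G_j$ is positive, nondecreasing, and concave on $(0,\infty)$.

\begin{lemma}
\label{lem:A}
Under (A1), each $\partial_j\log P$ is nonincreasing in every coordinate on $(0,1]^{n-1}$. If (A2) also holds, $A$ is log-concave.
\end{lemma}

\begin{proof}
We use the classical fact that if $(a_t)$ is nonnegative, nonincreasing, and log-concave, then so is $a'_t=pa_t+(1-p)a_{t+1}$ for $p\in[0,1]$. Indeed, $(a_t')^2-a'_{t-1}a'_{t+1}$ equals
\[
p^2(a_t^2-a_{t-1}a_{t+1})+(1-p)^2(a_{t+1}^2-a_ta_{t+2})+p(1-p)(a_ta_{t+1}-a_{t-1}a_{t+2})\ge0 .
\]
Take two rivals $j\ne k$, and let $N$ be the number of the other rivals who outrank the bidder. By repeated use of this fact, $a_t=\E\alpha_{1+t+N}$ satisfies $a_0a_2\le a_1^2$. Since $P$ is affine in each of $p_j$ and $p_k$,
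\[
P\,\partial_j\partial_kP-\partial_jP\,\partial_kP=a_0a_2-a_1^2\le0 .
\]
Also $\partial_j^2P=0$. This proves the first claim. The right derivative of $\log A$ is $\sum_jG_j'(s)\,\partial_j\log P(G(s))$. Each factor is nonnegative and nonincreasing in $s$, which proves the second claim.
\end{proof}

Concavity gives $sG_j'(s)\le1$, so $sA'(s)\le n-1$. By dominated convergence, $C$ is continuously differentiable, with $C'(b)=\int qg(q)A'(bq)\,dq$. If $A$ is not constant, log-concavity implies that $A'>0$ near zero, so $C'>0$ everywhere.

The next lemma is a strict version of the Busemann--Ball inequality; see \citet[Section~4]{CK} for an exposition. We reproduce the classical transport proof because we need to exclude equality.

\begin{lemma}
\label{lem:C}
Under (A1)--(A3), if $A$ is not constant, then $1/C$ is strictly convex on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $(0,\bar q)$ be the interior of the support of $g$, where $\bar q\le\infty$. Take $0<b_0<b_1$ and $b=(b_0+b_1)/2$. For $k=0,1$, put $h_k(q)=g(q)A(b_kq)$ and $c_k=C(b_k)$. For $u\in(0,1)$, define $x_k(u)$ by $\int_0^{x_k}h_k=uc_k$, so that $h_k(x_k)x_k'=c_k$. Set
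\[
x=\frac{2x_0x_1}{x_0+x_1},\qquad \sigma=\frac{x_0}{x_0+x_1}.
\]
Then $x=(1-\sigma)x_0+\sigma x_1$ and $bx=(1-\sigma)b_0x_0+\sigma b_1x_1$. Log-concavity of $g$ and $A$ gives $g(x)A(bx)\ge h_0(x_0)^{1-\sigma}h_1(x_1)^\sigma$. By the inequality of arithmetic and geometric means,
\[
x'=2(1-\sigma)^2x_0'+2\sigma^2x_1'\ge\bigl(2(1-\sigma)x_0'\bigr)^{1-\sigma}\bigl(2\sigma x_1'\bigr)^\sigma .
\]
Multiplying these bounds, and then comparing geometric and harmonic means, we get
\[
g(x)A(bx)\,x'\ge\bigl(2(1-\sigma)c_0\bigr)^{1-\sigma}\bigl(2\sigma c_1\bigr)^\sigma\ge\frac{2}{1/c_0+1/c_1}.
\]
Integration over $u$ yields $1/C(b)\le\frac12(1/c_0+1/c_1)$.

Equality would require $(1-\sigma)c_0=\sigma c_1$ for all $u$, that is, $x_1=rx_0$ with $r=c_1/c_0>1$. Then $h_1(rq)=h_0(q)$ on $(0,\bar q)$. Since $A$ is positive and nondecreasing, this gives $g(rq)\le g(q)$ there. Hence $g(q/r^m)\ge g(q)>0$ for every $m\ge1$, contradicting $g(0+)=0$.
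\end{proof}

When $A$ is not constant, define the \emph{implied value}
\[
\varphi(b)=b+\frac{C(b)}{C'(b)} .
\]
It is the point at which the tangent to $1/C$ at $b$ reaches zero. Since $1/C$ is positive, decreasing, and strictly convex, $\varphi$ is strictly increasing. If $n=2$, the same conclusion holds without (A3), because $A$, and hence $C$, is then concave.

The payoff $U(b)=(v-b)C(b)$ satisfies $U'=C'\,(v-\varphi)$ on $(0,\infty)$, and $U(0)\le U(0+)$. Thus the bidder has at most one best response, and
\begin{equation}
\label{eq:foc}
b>0\text{ is a best response}\quad\Longleftrightarrow\quad\varphi(b)=v .
\end{equation}
If $A$ is constant, $U$ is strictly decreasing on $(0,\infty)$, and only zero can be a best response.

It remains to deal with the discontinuity that arises when several bids are zero.

\begin{lemma}
\label{lem:limit}
Assume (A1) and (A2). Let $v^k\to v\in(0,\infty)^n$ and $0\le\eta_k\to0$. Let $b^k$ be a pure equilibrium for the values $v^k$ when bidder $i$ is restricted to $[\eta_k,v_i^k]$. If $b^k\to b$, then $b$ has at most one zero coordinate and is an equilibrium of the unrestricted auction with values $v$.
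\end{lemma}

\begin{proof}
Payoffs at $b^k$ are bounded away from zero, because bidding half of one's value wins the top slot with probability bounded away from zero. Suppose that $Z=\{i:b_i=0\}$ has $z\ge2$ members. In the limit, a member $i$ of $Z$ can secure $(v_i-\delta)\mu_i\alpha_{n-z+1}$ with any small fixed bid $\delta>0$. Hence $\liminf C_i(b^k)\ge\mu_i\alpha_{n-z+1}$. But the members of $Z$ occupy the last $z$ slots with probability tending to one, so
\[
\sum_{i\in Z}C_i(b^k)\le\alpha_{n-z+1}\sum_{i\in Z}\mu_i-(\alpha_{n-z+1}-\alpha_n)\,\E\min_{i\in Z}q_i+o(1).
\]
Therefore $\alpha_{n-z+1}=\alpha_{n-1}=\alpha_n$. If this number were positive, (A1) would make all visibilities equal. So it is zero, and the payoffs in $Z$ tend to zero, a contradiction.

Ties thus have probability zero at $b$ and after any deviation to a positive bid, and the corresponding equilibrium inequalities pass to the limit. Deviations to zero are covered by $U(0)\le U(0+)$, and bids of $v_i$ or more are unprofitable.
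\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}]
Restrict bids to $[\eta,v_i]$ for a small $\eta>0$. Payoffs are then continuous, and strictly quasi-concave in own bids. Best responses are therefore continuous functions, and Brouwer's theorem gives a pure equilibrium. Let $\eta\to0$ along a subsequence on which these equilibria converge, and apply Lemma~\ref{lem:limit}. Finally, a bidder has at most one best response to any mixed strategies of the others, so nobody randomizes in a Nash equilibrium.
\end{proof}

In every equilibrium, payoffs are positive, so $b_i<v_i$. By Lemma~\ref{lem:limit}, applied to a constant sequence, at most one bid is zero. Moreover, no bidder faces a constant $A$: he would bid zero, all his rivals would bid positive amounts, and then $A(0+)=\alpha_n<1=A(\infty)$.

\subsection{The Role of the Assumptions}

The assumptions are not necessary in every individual auction. For example, OS find symmetric equilibria for some distributions that violate (A2). However, Theorem~\ref{th:exist} is false without any one of them.

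\begin{proposition}
\label{pr:sharp}
For each of (A1), (A2), and (A3), there is an auction with at most three bidders that satisfies the other two assumptions and has no pure-strategy equilibrium. Even with uniform scores, there is no $p>0$ for which (A1) can be weakened to convexity of the sequence $\alpha_j^{-p}$.
\end{proposition}

The proof is in the Appendix. In the examples for (A1) and (A3), a weak bidder wants to compete seriously only as long as the strong bidders have not reacted to his doing so.

\section{Uniqueness of Equilibrium}
\label{sec:unique}

\begin{theorem}
\label{th:unique}
The GFP has exactly one Nash equilibrium in each of the following cases.
\begin{itemize}
\item[(a)] There are two bidders, with arbitrary values and arbitrary distributions satisfying (A2).
\item[(b)] Assumptions (A1)--(A3) hold, and all bidders have the same value and the same distribution.
\item[(c)] Values are arbitrary, all scores have the distribution $F(q)=q^\theta$ on $[0,1]$ with $0<\theta\le1$, and either $\alpha_j=\alpha^{j-1}$ for some $\alpha\in(0,1)$ or at most two slots are visible. If $\theta\le0.9$, any visibilities satisfying (A1) are allowed.
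\end{itemize}
\end{theorem}

Part (a) contains the existence and uniqueness statements of Theorems 1 and 4 and Corollary 1 of OS. Part (b) contains their Propositions 3 and 5, and their Proposition 1 for $\theta\le1$. In all of these settings, their formulas for GFP revenue therefore involve no selection among equilibria. By Theorem~\ref{th:exist}, we need only show that there is at most one pure equilibrium.

\subsection{Two Bidders}

\begin{proof}[Proof of Theorem \ref{th:unique}(a)]
There is no best response to a zero bid, so both bids are positive. View $C_1$ and $C_2$ as functions of $r=b_1/b_2$, and let
\[
h(r)=(1-\alpha_2)\int q^2f_1(q)f_2(rq)\,dq=\frac{1-\alpha_2}{r^3}\int q^2f_1(q/r)f_2(q)\,dq>0 .
\]
Then $C_1'=h$ and $C_2'=-rh$. By (A2), $h$ is nonincreasing and $r^3h$ is nondecreasing. Hence $h$ is locally Lipschitz, and $-3h\le rh'\le0$ almost everywhere.

Put $X=rh+C_1$ and $Y=r^2h+C_2$. The first-order conditions are $v_1=b_2X/h$ and $v_2=b_2Y/(r^2h)$, so $v_1/v_2=r^2X/Y$. Almost everywhere,
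\[
rX'=2rh+r^2h'\ge-rh>-X,\qquad rY'=r^2h+r^3h'\le r^2h<Y .
\]
Thus $r^2X/Y$ is strictly increasing. The values determine $r$, and then the first-order conditions determine $b_2$.
\end{proof}

\subsection{Identical Bidders}

To rule out asymmetric equilibria, we show that two bidders with the same distribution are ordered by their values. The idea is that a bidder's clicks are more elastic when his rival matches his bid than when the rival bids less.

\begin{lemma}
\label{lem:sort}
Assume (A1)--(A3) and $F_i=F_j$. In any equilibrium, $b_i-b_j$ has the same sign as $v_i-v_j$.
\end{lemma}

\begin{proof}
Equal bids are positive and imply equal values by \eqref{eq:foc}. It thus suffices to show that $b_i>b_j$ implies $v_i>v_j$. Rescale all bids and values so that $b_i=1$ and $b_j=c\in[0,1)$. Write $F$ and $g$ for $F_i$ and $g_i$, with $g$ right-continuous. Let $A,C,\varphi$ be the functions faced by $j$, and $\hat A,\hat C$ those faced by $i$. Put $e=C'(1)/C(1)>0$. Since $j$ optimally bids less than $1$, we have $v_j<\varphi(1)=1+1/e$. As $v_i=1+\hat C(1)/\hat C'(1)$, it is enough to prove that $\hat C'(1)\le e\hat C(1)$.

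Let $\beta=1+e$, and consider the signed measure $dM=A(q)\,[\beta g(q)\,dq+q\,dg(q)]$ on $(0,\infty)$. Integration by parts gives
\[
\int dM=eC(1)-C'(1)=0,\qquad \int\frac{\hat A}{A}\,dM=e\hat C(1)-\hat C'(1).
\]
Since $P$ is affine in each coordinate, $\hat A(q)/A(q)=1+\ell(q)[F(q/c)-F(q)]$, where $\ell\ge0$ is nonincreasing by Lemma~\ref{lem:A}. The bracket vanishes for $q\ge\bar q$. Consequently
\begin{equation}
\label{eq:sort}
e\hat C(1)-\hat C'(1)=\int_{(0,\bar q)}wg\,dM,\qquad w(q):=\ell(q)\int_1^{1/c}\frac{g(rq)}{g(q)}\,\frac{dr}{r}\ge0 .
\end{equation}

Let $\chi=-g'/g$, using right derivatives, and set $\chi=+\infty$ from $\bar q$ on. By (A3), $\chi$ is nondecreasing, so $q\chi(q)$ is nondecreasing once it is positive. On $(0,\bar q)$, the function $M(q):=\int_{(0,q]}dM$ has derivative $M'=Ag(\beta-q\chi)$. If $M'>0$ throughout, \eqref{eq:sort} is nonnegative and we are done.

Otherwise there is $q_*\in(0,\bar q)$ with $\chi(q_*)>0$ such that $M'\ge0$ before $q_*$ and $M'\le0$ after it. In particular $M\ge0$, since its total mass is zero and any atom at $\bar q$ is negative. The formula
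\[
\log\frac{g(rq)}{g(q)}=-\int_1^r tq\,\chi(tq)\,\frac{dt}{t}
\]
shows that $w\ge w(q_*)$ before $q_*$ and $w\le w(q_*)$ after it. Hence \eqref{eq:sort} is at least $w(q_*)\int_{(0,\bar q)}g\,dM$.

We claim that $\rho=M/g$ is nondecreasing, that is, $M'+\chi M\ge0$. This is clear where $\chi\ge0$ and $q<q_*$. Where $\chi(q)<0$, monotonicity of $A$ and $\chi$ gives
\[
M(q)=\int_0^qA(t)\Bigl(t+\frac{\beta}{|\chi(t)|}\Bigr)dg(t)\le A(q)\Bigl(q+\frac{\beta}{|\chi(q)|}\Bigr)g(q)=\frac{M'(q)}{|\chi(q)|}.
\]
For $q>q_*$, it gives
\[
M(q)=\int_{(q,\infty)}A(t)\Bigl(t-\frac{\beta}{\chi(t)}\Bigr)\bigl(-dg(t)\bigr)\ge A(q)\Bigl(q-\frac{\beta}{\chi(q)}\Bigr)g(q)=-\frac{M'(q)}{\chi(q)}.
\]
This proves the claim. Since $g(0+)=0$, for every $x<\bar q$ we obtain
\[
\int_0^xg\,dM=\tfrac12g(x)^2\rho(x)+\tfrac12\int_0^xg^2\,d\rho\ge0 .
\]
Thus \eqref{eq:sort} is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:unique}(b)]
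By Lemma~\ref{lem:sort}, all bids are equal, and hence positive. Clicks depend only on ratios of bids, so the elasticity $e=bC'(b)/C(b)$ is the same at every symmetric profile. Condition \eqref{eq:foc} gives $b=ve/(1+e)$, the candidate bid identified in Theorem 3 of OS.
\end{proof}

\subsection{Many Bidders with Unequal Values}

The proof of Theorem~\ref{th:unique}(c) is in the Appendix. We show that the Jacobian of the first-order conditions is nonsingular at every equilibrium, so that the number of equilibria stays constant as the values move toward a common value. Part (b) then shows that this number is one. The difficulty is that the Jacobian has off-diagonal entries of both signs and need not be diagonally dominant. With geometric visibilities, what replaces diagonal dominance is that the effects of one bid on the other bidders are ordered in the same way as their bids.

When score distributions differ across bidders, this ordering can be lost, and so can uniqueness.

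\begin{theorem}
\label{th:multiple}
There is an auction with five bidders and geometric visibilities that satisfies (A1)--(A3) and has at least two pure-strategy equilibria.
\end{theorem}

In the example, the bidders' scores lie on very different scales, and competition takes place essentially along two chains of different lengths, $1$--$2$--$3$--$5$ and $1$--$4$--$5$. By \eqref{eq:foc}, every positive bid profile $b$ is an equilibrium for the implied values $(\varphi_i(b))_i$. It is therefore enough to make the map from bids to implied values non-injective.

\medskip
\begin{proof}
\emph{Step 1: a limiting map.} For numbers $h_{ij}\ge0$, $1\le i<j\le5$, and $b\in(0,\infty)^5$, put
\[
k_{ij}=k_{ji}=h_{ij}\frac{b_i^2}{b_j}\quad(i<j),\qquad \Psi_i(b)=\frac1{b_i^2}\sum_{j\ne i}k_{ij}.
\]
Let $h_{ij}=1$ for the pairs $12,23,35,14,45$, and $h_{ij}=0$ otherwise. Denote the five corresponding $k_{ij}$ by $k_1,\dots,k_5$, in this order. The matrix with entries $-b_i^2\,\partial\Psi_i/\partial\log b_j$ is
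\[
\begin{pmatrix}
0&k_1&0&k_4&0\\
-2k_1&3k_1&k_2&0&0\\
0&-2k_2&3k_2&0&k_3\\
-2k_4&0&0&3k_4&k_5\\
0&0&-2k_3&-2k_5&3(k_3+k_5)
\end{pmatrix}.
\]
Its determinant is
\begin{multline*}
2k_1^2\bigl[27k_2k_4(k_3+k_5)+6k_2k_5^2+6k_3^2k_4\bigr]\\
+2k_4^2\bigl[(27k_1k_2+6k_2^2)(k_3+k_5)+6k_1k_3^2\bigr]-4k_1k_2k_3k_4k_5 .
\end{multline*}
This is positive at $k=(1,1,1,1,1)$. It is negative at $k=(10^2,10^6,10^{10},10^3,10^9)$, where the positive terms sum to less than $4\cdot10^{29}$ and the last term is $-4\cdot10^{30}$.

Both vectors $k$ are attained, because the linear map $\log b\mapsto\log k$ is invertible: a vector $x$ in its kernel has $x_j=2x_i$ on all five pairs, so $8x_1=x_5=4x_1$ and $x=0$. Hence $\det D\Psi$ has opposite signs at two bid profiles. This remains true when the zero $h_{ij}$ are replaced by small positive numbers, which we now fix.

Let $B\subset(0,\infty)^5$ be a compact box containing both profiles in its interior. Any continuous map uniformly close enough to $\Psi$ on $B$ has degrees $+1$ and $-1$ on small balls around the two profiles. It is not injective, because a continuous injection of a connected open subset of $\mathbb R^5$ into $\mathbb R^5$ has the same local degree everywhere.

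\emph{Step 2: the distributions.} Fix $K\ge1$ with $b_i/b_j\le K$ on $B$ for all $i,j$. For large $T$, set
\[
t_i=T^{3^{-i}},\qquad L_i=t_i^{-5},\qquad w_{ii}=t_i^6,\qquad w_{ij}=h_{ij}/t_i\quad(i<j),
\]
and define
\[
g_j(q)=\sum_{i\le j}w_{ij}\min\{q/L_i,K\}\quad\text{for }0<q<L_j,
\]
with $g_j=0$ elsewhere. For $i<m\le j$, as $T\to\infty$,
\[
\frac{L_i}{L_m}\to0,\qquad\frac{w_{ij}}{w_{mj}}\to0,\qquad\frac{w_{mj}/L_m}{w_{ij}/L_i}\to0 .
\]
The last limit holds because $w_{ij}/L_i=h_{ij}t_i^4$ for $i<j$, while $w_{jj}/L_j=t_j^{11}$ and $t_{j-1}^4=t_j^{12}$. It follows that $g_j(L_ix)/w_{ij}\to x$, uniformly on $(0,K]$ if $i<j$ and on $(0,1)$ if $i=j$. Define $H_{ij}(b)=\int g_i(s/b_i)g_j(s/b_j)\,ds$. Since $L_iw_{ii}w_{ij}=h_{ij}$ for $i<j$, we get
\[
H_{ij}(b)=L_ib_i\int_0^1g_i(L_ix)\,g_j(L_ixb_i/b_j)\,dx\longrightarrow\frac{k_{ij}}3
\]
uniformly on $B$.

Fix a large $T$ and a number $Z>1+\max_j\int g_j(q)\,dq/q$. On $(0,L_j)$, add $\delta\min\{q/\xi_j,1\}$ to $g_j$, where $\delta\in(0,1)$ is small and $\xi_j\in(0,L_j)$. This changes $H_{ij}$ by $O(\delta)$, uniformly in the $\xi$'s, and adds $\delta(1+\log(L_j/\xi_j))$ to $\int g_j\,dq/q$. Choose $\xi_j$ to make the latter integral equal to $Z$. Then $f_j(q)=g_j(q)/(Zq)$ is a probability density. It satisfies (A2) and (A3), because $g_j$ is concave on $(0,L_j)$ and $g_j(0+)=0$.

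\emph{Step 3: the auction.} Use these densities and visibilities $\alpha^{j-1}$. Then $A_i(s)=\prod_{j\ne i}[\alpha+(1-\alpha)F_j(s/b_j)]$. As $\alpha\to1$, uniformly on $B$,
\[
C_i\to\mu_i,\qquad \frac{1}{1-\alpha}\frac{\partial C_i}{\partial b_i}\to\frac{1}{Z^2b_i^2}\sum_{j\ne i}H_{ij}(b)>0 .
\]
Choosing first $T$, then $\delta$, and then $\alpha$, we can make the continuous map
\[
b\mapsto\Bigl(\frac{3Z^2\mu_i}{(1-\alpha)\varphi_i(b)}\Bigr)_{i}
\]
as close to $\Psi$ on $B$ as we wish. By Step 1, two different bid profiles have the same implied values. Both are equilibria for those values.
\end{proof}

\section{Conclusion}
\label{sec:concl}

The stabilizing effect of stochastic quality scores does not depend on having few bidders or on symmetry among them. Under three shape conditions, the GFP has a pure-strategy equilibrium for all values, and no bidder randomizes in any equilibrium. The equilibrium is unique in several natural settings, though not for all distributions that satisfy the conditions.

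We have not settled uniqueness for the intermediate case of three or more bidders with a common distribution and unequal values, beyond Theorem~\ref{th:unique}(c). In particular, it remains open for uniform scores with general log-concave visibilities.

\begin{thebibliography}{99}

\bibitem[Athey and Nekipelov(2011)]{AN}
Athey, S. and D. Nekipelov (2011). A structural model of sponsored search advertising auctions. Working paper.

\bibitem[Ball(1988)]{Ball}
Ball, K. (1988). Logarithmically concave functions and sections of convex sets in $\mathbb R^n$. \emph{Studia Mathematica} 88, 69--84.

\bibitem[Busemann(1949)]{Busemann}
Busemann, H. (1949). A theorem on convex bodies of the Brunn--Minkowski type. \emph{Proceedings of the National Academy of Sciences} 35, 27--31.

\bibitem[Caplin and Nalebuff(1991)]{CN}
Caplin, A. and B. Nalebuff (1991). Aggregation and imperfect competition: On the existence of equilibrium. \emph{Econometrica} 59, 25--59.

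\bibitem[Cordero-Erausquin and Klartag(2011)]{CK}
Cordero-Erausquin, D. and B. Klartag (2011). Interpolations, convexity and geometric inequalities. arXiv:1109.3652.

\bibitem[Edelman and Ostrovsky(2007)]{EO}
Edelman, B. and M. Ostrovsky (2007). Strategic bidder behavior in sponsored search auctions. \emph{Decision Support Systems} 43, 192--198.

\bibitem[Garimidi et al.(2026)]{GNR}
Garimidi, P., M. Neuder, and T. Roughgarden (2026). Beyond winner-take-all procurement auctions. arXiv:2603.27779.

\bibitem[Kager and Storm(2023)]{KS}
Kager, W. and P. J. Storm (2023). On the class of matrices with rows that weakly decrease cyclicly from the diagonal. \emph{Linear Algebra and its Applications} 673, 200--219.

\bibitem[Ostrovsky and Skrzypacz(2026)]{OS}
Ostrovsky, M. and A. Skrzypacz (2026). Pure-strategy equilibrium in the generalized first-price auction. arXiv:2608.00334.

\bibitem[Rosen(1965)]{Rosen}
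Rosen, J. B. (1965). Existence and uniqueness of equilibrium points for concave $n$-person games. \emph{Econometrica} 33, 520--534.

\end{thebibliography}

\section*{Appendix}

\begin{proof}[Proof of Theorem \ref{th:unique}(c)]
Label the bidders so that $v_1\le\dots\le v_n$. By Lemma~\ref{lem:sort}, equilibrium bids have the same order and the same ties as the values.

\emph{Step 1: the Jacobian.} Consider profiles with $0<b_1\le\dots\le b_n$. Bidder $i$'s expected payment is
\[
R_i=b_iC_i=\theta\int_0^{b_i}(s/b_i)^\theta A_i(s)\,ds .
\]
Differentiating, his elasticity $e_i=\partial\log C_i/\partial\log b_i>0$ satisfies
\begin{equation}
\label{eq:elast}
1+\theta+e_i=\theta A_i(b_i)/C_i .
\end{equation}
Condition \eqref{eq:foc} reads $e_i=b_i/(v_i-b_i)$, or
\[
\Phi_i(b,v):=\log\frac{C_i}{\theta A_i(b_i)}+\log\Bigl(1+\theta+\frac{b_i}{v_i-b_i}\Bigr)=0 .
\]
On ordered profiles, $C_i$ and $A_i(b_i)$ are finite sums of products of real powers of the bids. We use these expressions to extend $\Phi$ smoothly across ties. At a solution, let $J_{ij}=R_i\,\partial\Phi_i/\partial\log b_j$.

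For $i\ne j$, let $\Delta_{ij}(s)=\E[\alpha_{1+N}-\alpha_{2+N}]$, where $N$ counts the bidders other than $i$ and $j$ whose weighted bids exceed $s$. Put
\[
H_{ij}=H_{ji}=-\frac{\partial R_i}{\partial\log b_j}=\theta^2\int_0^{\min\{b_i,b_j\}}\Bigl(\frac{s^2}{b_ib_j}\Bigr)^{\theta}\Delta_{ij}(s)\,ds\ge0 .
\]
Since $C_i$ is homogeneous of degree zero, $\sum_{j\ne i}H_{ij}=R_ie_i>0$. The number $A_i(b_i)$ does not depend on lower bids. Hence, for $l<i<m$,
\[
J_{il}=-H_{il},\qquad J_{im}=K_{im}-H_{im},\qquad K_{im}:=R_i\,\theta\Bigl(\frac{b_i}{b_m}\Bigr)^\theta\frac{\Delta_{im}(b_i)}{A_i(b_i)}\ge0 .
\]
Let $\pi$ be the probability density on $[0,1]$ proportional to $q^\theta A_i(b_iq)$. The function $\Delta_{im}/A_i$ is nonincreasing by Lemma~\ref{lem:A}, and $A_i$ is nondecreasing. Therefore
\[
H_{im}=R_i\,\theta\Bigl(\frac{b_i}{b_m}\Bigr)^\theta\,\E_\pi\Bigl[q^\theta\frac{\Delta_{im}(b_iq)}{A_i(b_iq)}\Bigr]\ge K_{im}\E_\pi[q^\theta]\ge\frac{1+\theta}{1+2\theta}K_{im}.
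\]
We may thus write $J_{im}=\kappa_{im}H_{im}$ with $-1\le\kappa_{im}\le\theta/(1+\theta)\le\frac12$. Finally, homogeneity of $C_i/A_i(b_i)$ gives
\[
J_{ii}=\sum_{l<i}(1+\omega_i)H_{il}+\sum_{m>i}(\omega_i-\kappa_{im})H_{im},\qquad \omega_i:=\frac{1+e_i}{1+\theta+e_i}>\frac1{1+\theta}\ge\frac12 .
\]

\emph{Step 2: $J$ is nonsingular for geometric visibilities.} Let $w(u)=\alpha+(1-\alpha)\min\{u,1\}^\theta$. Then $A_i(s)=\prod_{k\ne i}w(s/b_k)$ and $\Delta_{ij}(s)=(1-\alpha)\prod_{k\ne i,j}w(s/b_k)$, so all $H_{ij}$ are positive.

Fix a column $m$. For $i>m$, the integrand of $H_{im}$ depends on $i$ only through the factor $(s/b_i)^\theta/w(s/b_i)$, which is nonincreasing in $i$. For $i<m$, put $u=b_i/b_m$. The identity $w(uq)-q^\theta w(u)=\alpha(1-q^\theta)$ gives
\[
J_{im}=\alpha(1-\alpha)\theta^2\,b_i\,\frac{u^\theta}{w(u)}\int_0^1q^\theta(1-q^\theta)\prod_{k\ne i,m}w(b_iq/b_k)\,dq .
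\]
This is nonnegative, and $b_i$, $u^\theta/w(u)$, and the product are all nondecreasing in $i$. Together with the formula for $J_{mm}$, we obtain
\[
J_{m+1,m}\le\dots\le J_{nm}\le0\le J_{1m}\le\dots\le J_{m-1,m}<J_{mm},\qquad J_{mm}>0 .
\]

Cyclically monotone matrices of this kind are studied by \citet{KS}. The fact we need has a short proof. With indices modulo $n$, let $D_{im}=J_{im}-J_{i+1,m}$. The matrix $D$ has zero column sums and nonpositive off-diagonal entries, and $D_{m-1,m}<0$ for every $m$. Suppose $Jx=0$, and let $S=\{i:x_i>0\}$. Then
\[
0=\sum_{i\in S}(Dx)_i=-\sum_{m\in S}x_m\sum_{i\notin S}D_{im}+\sum_{m\notin S}x_m\sum_{i\in S}D_{im}.
\]
Every term on the right is nonnegative, hence zero. So $m\in S$ implies $m-1\in S$, and $S$ is empty or contains every index. The latter would give $(Jx)_1>0$. Thus $x\le0$. The same argument applies to $-x$, so $x=0$.

\emph{Step 3: $J$ is nonsingular in the other cases.} In the manner of \citet{Rosen}, take positive weights $\rho_i$ and write
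\[
\sum_i\rho_ix_i(Jx)_i=\sum_{i<m}H_{im}\bigl[\rho_i(\omega_i-\kappa_{im})x_i^2+(\rho_i\kappa_{im}-\rho_m)x_ix_m+\rho_m(1+\omega_m)x_m^2\bigr].
\]
Every bidder belongs to a pair with $H_{im}>0$, so it suffices to make every bracket positive definite. When $\rho_i=\rho_m$, the condition is that
\begin{equation}
\label{eq:pd}
4(\omega_i-\kappa)(1+\omega_m)-(1-\kappa)^2>0
\end{equation}
at $\kappa=\kappa_{im}$. The left side is concave in $\kappa$ and positive at $\kappa=-1$, so it is enough to check it at an upper bound for $\kappa_{im}$. At $\kappa=\theta/(1+\theta)$ it exceeds $[4(1-\theta)(2+\theta)-1]/(1+\theta)^2$, which is positive for $\theta\le0.9$. Equal weights therefore settle that case.

Now let $\theta>0.9$, with at most two visible slots. Take $\rho_n=1$ and $\rho_i=2$ for $i<n$. The brackets with $m=n$ are positive definite, because
\[
8(\omega_i-\kappa)(1+\omega_n)>12(\tfrac12-\kappa)\ge(1-2\kappa)^2\qquad\text{for }-1\le\kappa\le\tfrac12 .
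\]
In every other bracket, bidder $i$ has $d=n-i\ge2$ rivals with higher indices. Ignoring his lower rivals, we get $A_i(b_iq)/A_i(b_i)\le p(y)$, where $y=q^\theta$ and $p$ is a polynomial that is nondecreasing on $[0,1]$. Since he must outrank at least $d-1$ of the $d$ rivals to be seen, $p(y)=y^{d-1}[1+c(1-y)]$ for some $c$. From $p'(1)\ge0$ we get $c\le d-1$, and so $p(y)\le[y(2-y)]^{d-1}\le2y-y^2$. By \eqref{eq:elast},
\[
\frac1{1+\theta+e_i}\le\frac2{2\theta+1}-\frac1{3\theta+1},\qquad\text{so}\qquad e_i\ge\frac{2\theta^2}{4\theta+1}>\frac13 .
\]
Thus $\omega_i>\frac47$, and at $\kappa=\frac12$ the left side of \eqref{eq:pd} exceeds $\frac37-\frac14>0$.

\emph{Step 4: counting equilibria.} By part (a), we may take $n\ge3$. Let $V$ be the convex set of positive, ordered value profiles with exactly the same ties as the given one. We claim that every equilibrium $b$ at a point $v\in V$ has arbitrarily small neighborhoods that contain exactly one equilibrium for each $v'\in V$ sufficiently close to $v$.

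If $b_1>0$, this follows from \eqref{eq:foc} and the implicit function theorem. We apply the theorem in the linear subspace defined by the given ties. By symmetry, $\Phi(\cdot,v')$ maps the points of this subspace near $b$ into the subspace, and its derivative is injective by Steps 2 and 3.

Suppose $b_1=0$, so that $b_2>0$. A positive payoff requires $\alpha_n>0$, and then $\alpha_{n-1}>\alpha_n$ by (A1). A small bid $x$ would raise bidder 1's clicks by an amount of order $x^\theta$, so $\theta=1$. Hence we are in the geometric case.

For $i\ge2$, $C_i$ is a polynomial in $b_1$ whose derivative at $b_1=0$ vanishes, because $H_{1i}=O(b_1^2)$. At $b_1=0$, the equations $\Phi_2=\dots=\Phi_n=0$ are those of the geometric auction with $n-1$ bidders. By Step 2, they locally determine $(b_2,\dots,b_n)$ as a smooth function of $(b_1,v')$. This function respects the ties, and its derivative in $b_1$ at $b_1=0$ is zero. Next, $C_1=\int_0^1qA_1(b_1q)\,dq$ is a polynomial in $b_1$ with positive slope at zero. So $\varphi_1$ is smooth there, and log-concavity of $A_1$ gives
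\[
\frac{\partial\varphi_1}{\partial b_1}\Big|_{b_1=0}=2-\frac98\,\frac{A_1(0)A_1''(0)}{A_1'(0)^2}\ge\frac78 .
\]
Thus $\varphi_1$ is locally strictly increasing in $b_1$ along the solution of the other equations. Bidder 1's optimality condition is that either $b_1=0$ and $\varphi_1\ge v_1'$, or $b_1>0$ and $\varphi_1=v_1'$. It has exactly one local solution, which proves the claim.

By Lemma~\ref{lem:limit}, limits of equilibria are equilibria. Since bids are bounded by values, the claim shows that the number of equilibria is finite and locally constant on $V$. It is therefore constant on $V$. The profile $(1,\dots,1)$ lies in the closure of $V$ and has a unique equilibrium $b^*$, with positive bids, by part (b). For $v'\in V$ near that profile, all equilibria are ordered and, by Lemma~\ref{lem:limit}, close to $b^*$. Since $J$ is nonsingular at $b^*$, there is at most one of them. The constant is thus one.
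\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sharp}]
\emph{Dropping (A2).} Take two bidders with $F(q)=q^\theta$ on $[0,1]$, where $\theta>1$, and let $1/\theta<\alpha_2=\alpha<1$. Let $\mu$ be the mean score. In a pure equilibrium both bids are positive, since there is no best response to zero. Consider the bidder with the weakly lower bid $b$, and let $v$ be his value. He receives $\alpha\mu+Y\le\mu$ clicks, where $Y$ is proportional to $b^\theta$ up to his rival's bid. His first-order condition is $(v-b)\theta Y=b(\alpha\mu+Y)$. He does not gain by bidding zero, so $(v-b)Y\ge b\alpha\mu$. Hence $\mu\ge\alpha\mu+Y\ge\theta\alpha\mu$, a contradiction.

\emph{Dropping (A1).} Take three bidders with scores uniform on $[0,1]$, values $(1,1,v)$, and visibilities $(1,a,\lambda a)$. Here $\lambda\in(0,1)$ is fixed, and $a,v>0$ will be small. For $\lambda=2^{-1/p}$, the sequence $\alpha_j^{-p}$ is convex. Suppose $b$ is a pure equilibrium, with $b_1\ge b_2$.

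First, $b_2>b_3$ if $a\le\frac12$ and $v$ is small. Otherwise $b_2\le b_3\le v$. Bidder 1 can then secure $(1-\sqrt v)(1-v)/2$ by bidding $\sqrt v$, while his payoff is at most $(1-b_1)/2$. So $b_1\le2\sqrt v$. With all bids this small, each of bidders 1 and 2 can secure nearly $\frac12$. But their total payoff is at most $(2+a)/3\le\frac56$.

Second, $b_1=b_2$. For $x\in[b_2,b_1]$, bidder 2's click function is
\[
C(x)=\frac a2+\frac{(1-a)x}{3b_1}-\frac{k}{x^2}
\]
for some $k\ge0$. It is concave and increasing, so his implied value $\varphi$ is strictly increasing there, and $\varphi(b_2)=1$. By \eqref{eq:elast}, a highest bidder with $C$ clicks has elasticity $1/C-2$. Bidder 1 receives at least $C(b_1)$ clicks, so his elasticity is at most that of bidder 2 at the bid $b_1$. Hence $\varphi(b_1)\le1$, which forces $b_1=b_2$.

Third, let $u=b_3/b_1\in[0,1)$. The common bid $B$ of bidders 1 and 2 solves $2+B/(1-B)=1/C_1$. Their clicks $C_1$ depend only on $u$ and are continuous and strictly decreasing in it. So $B=B(u)$ is continuous and strictly increasing on $[0,1]$, with $0<B(0)<1$. Bidder 3's clicks at a relative bid $u\le1$ are
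\[
c(u)=\frac{\lambda a}2+\frac{2(1-\lambda)a}{3}u+\frac{1-2a+\lambda a}{4}u^2 .
\]
He weakly prefers the relative bid $u>0$ to zero if and only if $v\ge B\tau(u)$, where $\tau(u)=uc(u)/(c(u)-c(0))$. We have $\tau(\sqrt a)=O(\sqrt a)$, whereas $\tau(0+)=3\lambda/(4(1-\lambda))$ does not depend on $a$. For small $a$, therefore, $\tau$ has a minimum $\tau^*=O(\sqrt a)$ on $(0,1]$, and $0<\tau^*<\tau(0+)$.

An equilibrium with $u=0$ requires $v\le\tau^*B(0)$. An equilibrium with $u>0$ requires $v\ge\inf_{0<u\le1}\tau(u)B(u)$, and this infimum is strictly greater than $\tau^*B(0)$. So there is no pure equilibrium when $v$ is slightly above $\tau^*B(0)$. Such a $v$ is small when $a$ is small, as the first step requires.

\emph{Dropping (A3).} Consider an auxiliary game with uniform scores, values $(1,1,v)$, and a single visible slot, in which bidder 3 receives, and pays for, $a/2$ extra clicks regardless of his rank. The three steps above apply, with the second visibility set to zero, $c(u)=a/2+u^2/4$, and $\tau(0+)=\infty$. Fix small $a$ and $v$ for which this game has no pure equilibrium.

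Now take the single-slot GFP with these values, with $q_1$ and $q_2$ uniform on $[0,1]$. Let $q_3$ be uniform on $[0,1]$ with probability $1-a/Z$ and uniform on $[0,Z]$ with probability $a/Z$. Assumptions (A1) and (A2) hold. Suppose pure equilibria exist along a sequence $Z\to\infty$, and let $b$ be a limit point of them.

The bids cannot all tend to zero, for bidders 1 and 2 could then each secure nearly $\frac12$, out of a total of at most $\frac23$. It follows that $b_1,b_2>0$, since otherwise one of these bidders' payoffs would tend to zero. Their payoffs, and all payoffs from deviations to fixed positive bids, converge to those of the auxiliary game. The limit superior of bidder 3's payoff is at most his auxiliary payoff at $b$. Since deviations to zero do no better than small positive ones in the limit, $b$ is an equilibrium of the auxiliary game, a contradiction. Hence the GFP has no pure equilibrium for large $Z$.
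\end{proof}

\end{document}
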